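\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Lemma}{Lemma}

\def\g{\mathfrak}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\J{{\mathcal J}}
\def\LL{{\mathcal L}}
\def\SS{{\mathcal S}}
\def\V{{\mathcal V}}
\def\Y{{\mathcal Y}}
\def\tl{\widetilde}
\def\tr{\operatorname{tr}}
\def\Nm{\operatorname{Nm}}
\def\vol{\operatorname{vol}}
\def\pr{\operatorname{pr}}
\numberwithin{equation}{subsection}

\begin{document}

\title[Explicit cyclic base change]{Explicit cyclic base change for almost all supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasi-split reductive group over a $p$-adic field $F$ and $E/F$ a cyclic extension, with no condition on $p$, on the degree or on the ramification. A deep character in general position of any elliptic maximal torus gives a stable packet of supercuspidal representations of $G(F)$. We describe its base change to $G(E)$ and prove Shintani's character identity. If the centre is compact, these packets have Plancherel density one among all supercuspidal representations. For $U(n)$ we obtain their stable and labile base changes, whether they are endoscopic or not.
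\end{abstract}
\maketitle

In \cite{Bl2}, L. Blasco computes in terms of types the base changes of the supercuspidal representations of $U(1,1)$ over a $p$-adic field, for $p$ odd, as part of a programme for $U(2,1)$ \cite{Bl1}. The same problem can be posed for any quasi-split group $G$ over $F$ and any cyclic extension $E/F$ with generator $\sigma$. Given a packet of supercuspidal representations $\pi$ of $G(F)$, one has to:
\begin{enumerate}
\item build from their inducing data some $\sigma$-invariant representations $\tl\pi$ of $G(E)$;
\item prove Shintani's identity $\sum\tr\tl\pi(\delta)=\sum\tr\pi(\gamma)$, where $\gamma\in G(F)$ is a norm of $\delta\in G(E)\sigma$.
\end{enumerate}

The existence of the lift is known, by global methods, for $GL(n)$ \cite{AC} and for the passage from $U(n)$ to $GL(n)$ \cite{Ro1,Mok}. The explicit descriptions in these cases assume that $E/F$ is tame \cite{BH} or that $p$ is odd \cite{AL,Bl1,Bl2,BT,Ta}. M. Oi has computed twisted characters of toral supercuspidal representations, and deduced twisted character identities for classical groups, under tameness hypotheses \cite{Oi1,Oi2}. For tame groups, S. Cotner and T. Feng construct lifts in certain prime degrees different from $p$, and study them through parameters and congruences \cite{CF}. For a general group we know of no earlier identity of type (2) when the extension or the inducing torus is wildly ramified.

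\smallskip

We solve (1) and (2) for every $G$, every $p$ and every cyclic $E/F$, for the packets attached to a character $\theta$ of an elliptic maximal torus $S$ which is deep enough and in general position. The lift is the packet attached to $\theta\circ\Nm_{E/F}$ (theorem \ref{thm}). The group, the torus and the extension may all be wild. The torus need not stay elliptic over $E$. When it does not, the lift is parabolically induced, as for the endoscopic packets of \cite{Bl2}. If the centre of $G(F)$ is compact, the representations covered have density one among all supercuspidal representations (corollary \ref{density}). The formula for $U(n)$ is corollary \ref{unitary}. We prove nothing for characters of small depth or close to a wall, and our lower bound on the depth is not explicit.

\smallskip

Section \ref{reps} constructs the representations. Section \ref{chars} shows that near any semisimple element their twisted characters are combinations of Fourier transforms of regular orbital integrals, on a neighbourhood \emph{independent of $\theta$}. Such a combination is determined by its values on a fixed compact set of regular elements. On such a set the characters are given by Weil representations, and the identity can be checked term by term. Section \ref{bc} draws the conclusion, so that no constant has to be computed at a singular element. The last section contains the trace computation for Weil representations.

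The construction is the orbit method of R. Howe \cite{Ho1} and M. Duflo \cite{Du}. For tame tori, related constructions are in \cite{Ge,Ad,FK}, and the eigenspaces $W(\LL)$ below are analogues of the localized vectors of \cite{NV}. The local character formula is modelled on \cite{DHV,Bo1,Ma,AS}, and its expression by $\chi$-data on \cite{Ka}. Over the real field, A. Bouaziz obtained base change from such a formula \cite{Bo2}. Our main tools are Harish-Chandra's form of Howe's finiteness theorem \cite{HC} and two theorems of J.-L. Waldspurger \cite{Wa1,Wa2}. They are stated where they are used.

\section{Notations}

\subsection{} Let $F$ be a finite extension of ${\mathbb Q}_p$, with uniformizer $\varpi$, residue field of order $q$ and non-trivial additive character $\psi$. Lattices are lattices over the integers of $F$. Let $E/F$ be cyclic of degree $d$, with group $\Gamma=\langle\sigma\rangle$ and norm $\Nm$. \emph{The case $E=F$ is allowed.}

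An algebraic $F$-group and its group of $F$-points are denoted by the same letter, and the Lie algebra by the gothic letter. The adjoint action is written $hY$. Let $G$ be a quasi-split connected reductive group, and put
$$H=\operatorname{Res}_{E/F}G_E,\qquad H^+=H\rtimes\Gamma .$$
Fix a non-degenerate invariant symmetric bilinear form $B$ on $\g g$. Composed with $\tr_{E/F}$, it gives a form on $\g h$, again denoted $B$. If $L$ is a lattice in a non-degenerate subspace, $L^*$ is its dual in that subspace for $\psi\circ B$. For $\xi\in\g h$ put $\psi_\xi(\exp Y)=\psi(B(\xi,Y))$.

Let $\delta\in H\sigma$, so that $\delta^d\in G(E)$. We call $\delta$ \emph{strongly regular} if $\delta^d$ is so. A \emph{norm} of such a $\delta$ is an element of $G(F)$ conjugate to $\delta^d$ over $\bar F$. Norms exist \cite{Ko}. We call $\delta$ \emph{compact} if it generates a bounded group of automorphisms of $\g h$.

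\subsection{}\label{chi} Let $T$ be a maximal torus of a connected reductive group equipped with a form $B$, and let $V=\g t^\perp$. Let $\A_T$ be the \'etale $F$-algebra of Galois-equivariant functions from the roots of $T$ to $\bar F$. The map $\alpha\mapsto-\alpha$ defines an involution of $\A_T$, with fixed algebra $\A_T^0$. A \emph{$\chi$-datum} \cite{LS} is a unitary character $\chi$ of $\A_T^\times$ whose restriction to each factor of $\A^0_T$ is the class field character of the quadratic \'etale algebra above that factor.

The space $V$ is free of rank one over $\A_T$. For $X_0\in\g t$ regular, the symplectic form
$$\langle v,w\rangle=B(X_0,[v,w])$$
is the trace of a skew-hermitian form over $\A_T$, which is preserved by $T$. Let $(\rho,\SS)$ be the smooth Heisenberg representation:
\begin{equation}\label{heis}
\rho(v)\rho(w)=\psi(\tfrac12\langle v,w\rangle)\rho(v+w).
\end{equation}
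The datum $\chi$ determines a Weil representation $\omega$ of $T$ on $\SS$ (lemma \ref{weil}).

For a lattice $\LL\subset V$, let $\LL^\perp$ be its dual for $\psi(\langle\,,\rangle)$. We call $\LL$ \emph{isotropic} if $\psi(\frac12\langle\LL,\LL\rangle)=1$. The space $\SS^\LL$ of vectors fixed by $\rho(\LL)$ is then non-zero and finite-dimensional. Every system of operators indexed by $\LL^\perp$ which satisfies (\ref{heis}) and is trivial on $\LL$ is a multiple of $\SS^\LL$.

\subsection{}\label{data} Fix an elliptic maximal torus $S$ of $G$, a $\chi$-datum $\chi$ for $S$, a norm on $\g s$, a lattice $\g s_0\subset\g s$ on which $\exp$ converges, and a number $\kappa>0$. Put $\A=\A_S$. A \emph{differential} of a unitary character $\theta$ of $S$ is an element $X\in\g s$ with $\theta=\psi_X$ on $\exp\g s_0$. We assume that $X$ is \emph{$\kappa$-regular}:
$$|\alpha(X)|\geq\kappa\|X\|\quad\text{for every root }\alpha .$$
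Write $X=t^{-2}X_0$, where $t$ is a power of $\varpi$ and $1\le\|X_0\|<q^2$.

An \emph{admissible embedding} $j:S_E\to G_E$ is an $E$-embedding induced by an inner automorphism over $\bar F$. Their $G(E)$-conjugacy classes form a finite set $\J_E$, on which $\Gamma$ acts. We fix representatives. Given $j$, let $T\subset H$ be the restriction of scalars of $j(S_E)$. We equip it with the character $\vartheta=\theta\circ\Nm\circ j^{-1}$ and the $\chi$-datum $\chi\circ\Nm$ on $\A_T=\A\otimes E$. While $j$ is fixed we write $X$ for $jX$. Then $\vartheta=\psi_X$ on a neighbourhood of $1$ independent of $\theta$.

Let $T^+$ be the stabilizer of $X$ in $H^+$. Two admissible embeddings that agree on a regular element are equal. So an element of $H\sigma^i$ lies in $T^+$ if and only if it conjugates $j(s)$ to $j(\sigma^is)$ for all $s$. Thus $T^+$ does not depend on $X$, we have $T^+\cap H=T$, and $T^+$ meets $H\sigma$ if and only if $j\in\J_E^\sigma$. If $\delta\in T^+\cap H\sigma$, its centralizer in $T$ is $j(S)$. This contains $\delta^d$, so $\delta$ is compact.

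\subsection{}\label{conv} Our statements hold for $\|X\|$ large enough. To prove one, it suffices to prove it for almost all terms of any sequence of characters along which $t\to0$ and $X_0$ converges. The limit $X_\infty$ is regular. We fix such a sequence and omit the index. The words \emph{fixed} and \emph{bounded} and the symbol $O$ refer to this sequence. Lattices are fixed unless the notation or the text says otherwise.

The symplectic forms given by $X_0$ and $X_\infty$ are exchanged by an element of $\A^0$ that tends to $1$, namely a square root of $\alpha\mapsto\alpha(X_0)/\alpha(X_\infty)$. This element commutes with $T^+$. We use it to regard $\SS$, $\rho$ and $\omega$ as fixed.

\section{The representations attached to a character of a torus.}\label{reps}

Paragraphs \ref{calc} to \ref{induced} use only that $T$ is a maximal torus of a connected reductive group $H$, that $X_\infty$ is regular, and that $\vartheta=\psi_X$ on a fixed neighbourhood of $1$. They therefore apply to Levi subgroups too.

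\subsection{}\label{calc} We often expand the Campbell--Hausdorff series in elements $Z+tv$, with $Z\in\g t$ small and $v\in V$ bounded. Since $\g t$ is abelian and normalizes $V$, the brackets of degree $0$ in the $v$'s vanish, those of degree $1$ lie in $V$, and the others are $O(t^2)$. Thus $\exp(Z+tv)\exp(Z'+tv')=\exp(Z''+tv'')$, where
\begin{equation}\label{bch}
v''=v+v'+a+O(t),\qquad Z''=Z+Z'+t^2\bigl(\tfrac12[v,v']_{\g t}+b\bigr)+O(t^3),
\end{equation}
and $a,b$ tend uniformly to $0$ with $(Z,Z')$. For lattices $\g a\subset\g t$ and $\LL\subset V$, put $U(\g a,\LL)=\exp(\g a+t\LL)$.

\begin{Lemma} Let $\LL\subset V$ and $\g a,\g a'\subset\g t$ be lattices, with $\g a$ small enough in terms of $\LL$. Let $X_1\in\g t$ satisfy $X_1=X+O(t^{-1})$.

\noindent(i) We have $X_1+(\g a+t\LL)^*\subset\exp(t\LL^\perp)(X_1+\g a^*)$.

\noindent(ii) Suppose that $\LL$ is isotropic. Then $U(\g a,\LL)$ is a group and $\psi_{X_1}$ is a character of it. The subgroup $U(t\g a',\LL)$ is normal with abelian quotient, and the extensions of its character $\psi_X$ are the $\psi_{X_1}$ with $X_1\in X+(t\g a')^*$.

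\noindent(iii) If moreover $h\in H$ intertwines the characters $\psi_X$ and $\psi_{X_1}$ of $U(\g a,\LL)$, then $X_1\in X+\g a^*$ and $h\in\exp(t\LL^\perp)\,T\exp(t\LL^\perp)$.
\end{Lemma}

\begin{proof} (i) Let $Z\in\g a^*$ and $w\in\LL^\perp$. The components of $\exp(tw)(X_1+Z)-X_1$ in $\g t$ and $V$ are
$$Z+\tfrac12[w,[w,X_0]]_{\g t}+O(t),\qquad t^{-1}\bigl([w,X_0]+O(t)\bigr).$$
The error terms have derivatives $O(t)$. We have $[\LL^\perp,X_0]=\LL^*$, and the quadratic term lies in $\g a^*$ if $\g a$ is small. Hensel's lemma gives (i). Assertion (ii) follows from (\ref{bch}).

(iii) The two characters agree on the exponential of $L\cap hL$, where $L=\g a+t\LL$. So $h(X+L^*)$ meets $X_1+L^*$. Now apply (i), and note that two conjugate elements of $\g t$ close to $X_\infty$ are equal and have centralizer $T$.
\end{proof}

\subsection{Construction.}\label{construction} Suppose first that $T$ is elliptic. Choose a $T$-stable isotropic lattice $\LL_0$, and put
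$$J=T\exp(t\LL_0^\perp),\qquad \lambda(s\exp tv)=\vartheta(s)\omega(s)\rho(v)\quad\text{on }\SS^{\LL_0}.$$
For $v,w$ bounded we have
\begin{equation}\label{prod}
\exp(tv)\exp(tw)=\exp\bigl(\tfrac12t^2[v,w]_{\g t}+O(t^3)\bigr)\exp\bigl(t(v+w)+O(t^2)\bigr),
\end{equation}
where the two arguments on the right lie in $\g t$ and in $V$. On the first factor $\vartheta$ takes the value $\psi(\frac12\langle v,w\rangle)$, and $\omega$ is trivial on $\SS^{\LL_0}$. So $J$ is an open subgroup, compact modulo the centre, and $\lambda$ is an irreducible representation of $J$. Put
$$\pi(T,\vartheta)=\text{c-Ind}_J^H\lambda .$$

In general, let $M$ be the Levi subgroup in which $T$ is elliptic. Let $P=MN$ be a parabolic subgroup and $MN^-$ its opposite. For $s\in T$, let $\zeta(s)$ be the value of the $\chi$-datum on the function equal to $\alpha(s)$ on the roots in $N$ and to $1$ on the other roots. Using normalized induction, put
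$$\pi(T,\vartheta)=\operatorname{Ind}_P^H\pi_M,\qquad\pi_M=\pi_M(T,\vartheta\zeta).$$

\subsection{}\label{stalk} Let $\LL\subset V$ be isotropic and let $\g a'\subset\g t$ be a lattice. In any smooth representation of $H$, denote by $W(\LL)$ the $\psi_X$-eigenspace of $U(t\g a',\LL)$. It is stable under the $\exp tv$ with $v\in\LL^\perp$, and by (\ref{prod}) these operators satisfy (\ref{heis}). Hence
\begin{equation}\label{mult}
W(\LL)\simeq{\mathcal M}\otimes\SS^\LL\quad\text{for some vector space }{\mathcal M}.
\end{equation}

\begin{Proposition} Let $\pi=\pi(T,\vartheta)$.

\noindent(i) The representation $\pi$ is irreducible and tempered, and does not depend on $\LL_0$ or $P$. It is supercuspidal if and only if $T$ is elliptic.

\noindent(ii) If $\g a$ is small enough, $U(\g a,\LL)$ acts on $W(\LL)$ by $\psi_X$.

\noindent(iii) There is an isomorphism $\iota:\SS^\LL\to W(\LL)$, unique up to a scalar, with $\pi(\exp tv)\iota=\iota\rho(v)$ for $v\in\LL^\perp$. For $s$ in a fixed compact subset of $T$,
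\begin{equation}\label{equiv}
\pi(s)\iota\varphi=\vartheta(s)\,\iota\,\omega(s)\varphi\qquad\text{whenever }\varphi,\ \omega(s)\varphi\in\SS^\LL .
\end{equation}
(iv) There is a fixed lattice $\g a_0\subset\g t$ with the following property. Let $L\subset\g h$ be a lattice, not necessarily fixed, such that $\exp L$ is a group. If a character $\psi_\xi$ of $\exp L$ occurs in $\pi$, then $\xi\in H(X+\g a_0^*)+L^*$.

\noindent(v) If a second sequence of data $(T',\vartheta',X')$, with the same $t$, gives representations isomorphic to $\pi$, then $X_\infty$ and $X'_\infty$ are conjugate under $H$.
\end{Proposition}

Assertions (iv) and (v) follow from the first three. Indeed, the translates of a vector of $W(\LL)$ span $\pi$, so one of them has a non-zero component in the $\psi_\xi$-eigenspace. This gives $\xi\in h(X+(\g a+t\LL)^*)+L^*$ for some $h$, and lemma \ref{calc}(i) gives (iv). In (v), it follows that $X'_0+O(t)$ is conjugate to $X_0+O(t^2)$. The limits are regular, hence conjugate. The next two paragraphs prove (i), (ii) and (iii).

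\subsection{$T$ is elliptic.} The restriction of $\lambda$ to $U(\g a,\LL_0)$ is a multiple of $\psi_X$. By lemma \ref{calc}(iii), only elements of $J$ intertwine $\lambda$. So $\pi$ is irreducible and supercuspidal. Decompose $W(\LL_0)$ into eigenspaces of $U(\g a,\LL_0)$, using lemma \ref{calc}(ii). Mackey's formula and lemma \ref{calc}(iii) show that only $\psi_X$ occurs, and that $W(\LL_0)$ is the space of $\lambda$. This proves (ii) and (iii) for $\LL_0$.

A smaller $T$-stable lattice gives a pair $(J',\lambda')$ with $J\subset J'$ and $\lambda\subset\lambda'|_J$. By Frobenius reciprocity it gives the same $\pi$. So (ii) and (iii) hold for arbitrarily small lattices. They follow for every isotropic $\LL$ by taking the vectors fixed by $\rho(\LL)$.

\subsection{$T$ is not elliptic.}\label{induced} By (v) for $M$, an element of $N_H(M)$ which fixes $\pi_M$ lies in $M$. Hence $\pi$ is irreducible, by Bruhat's criterion \cite[6.6.1]{Ca}, and independent of $P$. This proves (i).

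Write $V=\g n^-\oplus V_M\oplus\g n$ and take $\SS=C_c^\infty(\g n^-,\SS_M)$. For $y_0\in\g n^-$, $v\in V_M$, $x\in\g n$ and $s\in T$, we have (see \ref{weil})
\begin{gather*}
\rho(y_0)\varphi(y)=\varphi(y+y_0),\quad\rho(v)\varphi(y)=\rho_M(v)\varphi(y),\quad\rho(x)\varphi(y)=\psi(\langle y,x\rangle)\varphi(y),\\
\omega(s)\varphi(y)=\zeta(s)\delta_P(s)^{1/2}\omega_M(s)\varphi(s^{-1}y).
\end{gather*}
For $\varphi$ in a fixed finite-dimensional subspace of $\SS$, let $\iota\varphi$ be the vector of $\pi$ supported on $PN^-$ with $\iota\varphi(\exp ty)=\iota_M\varphi(y)$. Then $\iota$ carries $\vartheta(s)\omega(s)$ to $\pi(s)$ and $\rho(v)$ to $\pi(\exp tv)$, for $s\in T$ and $v\in V$ bounded. This is immediate for $T$, $\g n^-$ and $V_M$. For $x\in\g n$ it follows from
$$\exp(ty)\exp(tx)\in N\exp\bigl(t^2[y,x]_{\g m}+O(t^3)\bigr)\exp\bigl(ty+O(t^2)\bigr),$$
where the last two factors lie in $M$ and $N^-$. The general case follows by (\ref{prod}). So $U(\g a,\LL)$ acts on $\iota\SS^\LL$ by $\psi_X$, and it remains to show that $W(\LL)\subset\iota\SS^\LL$.

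Let $f\in W(\LL)$. We may assume that $U=U(\g a,\LL)$ acts on $f$ by some $\psi_{X_1}$. Put $\LL_M=\LL\cap V_M$ and $U_M=U(\g a,\LL_M)\subset M$. Suppose that $f(h)\ne0$. After multiplying $h$ on the left by an element of $M$, the vector $f(h)$ has a non-zero component in the $\psi_X$-eigenspace of $U_M$. Then $\psi_{hX_1}$ and $\psi_X$ agree on $hUh^{-1}\cap U_MN$. Hence
$$h\bigl(X_1+(\g a+t\LL)^*\bigr)\quad\text{meets}\quad X+(\g a+t\LL_M)^*+\g n .$$
We have $\xi+\g n=N\xi$ for $\xi\in\g m$ regular semisimple in $\g h$. So lemma \ref{calc}(i) gives $h\in P\exp(t\LL^\perp)$.

Thus $f$ is supported on $P\exp(t\,\Omega)$, with $\Omega\subset\g n^-$ bounded. By the equivariance of $f$, the function $y\mapsto f(\exp ty)$ is invariant under $\LL\cap\g n^-$. It takes its values in the space $W(\LL_M)$ of $\pi_M$, since conjugation by $\exp(ty)$ changes the logarithm of an element of $U(t\g a',\LL_M)$ by an element $O(t^2)$ of $\g n^-$. Therefore $f=\iota\varphi$, with $\varphi$ in a fixed finite-dimensional space. As $f$ is fixed by $\exp(t\LL)$, we have $\varphi\in\SS^\LL$. The proposition is proved.

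\subsection{Extension to $H^+$.}\label{ext} Return to the data of \ref{data}, with $j\in\J_E^\sigma$. The space $V$ is a skew-hermitian module of rank $d$ over $\A$. The group $T^+$ centralizes $j(\g s)$, whose action on $V$ generates $\A$. So $T^+$ maps to the unitary group of this module, and $\chi$ gives a Weil representation $\omega$ of $T^+$ extending that of $T$. By section \ref{traces} its character is $\varepsilon_E\Phi$, where
$$\Phi(u)=\chi\bigl({\det}_\A(1-u)\bigr)\,\bigl|{\det}_F(1-u)\bigr|^{-1/2}$$
and $\varepsilon_E$ is a sign independent of $j$ with $(\varepsilon_E\varepsilon_F)^d=1$. We extend $\vartheta$ to a character of $T^+$ by
\begin{equation}\label{theta}
\vartheta(\delta)=\varepsilon_E\varepsilon_F\,\theta(j^{-1}\delta^d),\qquad\delta\in T^+\cap H\sigma .
\end{equation}
This is possible because $(j(s)\delta)^d=j(\Nm s)\delta^d$ and $\vartheta(\delta)^d=\vartheta(\delta^d)$.

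\begin{Lemma} The representation $\pi$ has a unique extension to $H^+$ for which {\rm(\ref{equiv})} holds on fixed compact subsets of $T^+$.
\end{Lemma}

\begin{proof} Fix $\delta_0\in T^+\cap H\sigma$. It preserves $T$, $X$, $\vartheta$ and the $\chi$-datum. By proposition \ref{stalk}(i) there is an operator $A$ with $A\pi(h)A^{-1}=\pi(\delta_0h\delta_0^{-1})$. Since $\delta_0$ is compact, it stabilizes arbitrarily small lattices $\LL$ and $\g a'$. For these, $A$ preserves $W(\LL)$, and $\iota^{-1}A\iota$ is a multiple of $\omega(\delta_0)$ by Schur's lemma. The factor does not change when $\LL$ shrinks. Normalize $A$ so that it equals $\vartheta(\delta_0)$. The operators $A^d$ and $\pi(\delta_0^d)$ are proportional and agree on $W(\LL)$, so they are equal. Put $\pi(\delta_0)=A$.
\end{proof}

\section{Their twisted characters.}\label{chars}

\subsection{}\label{char} Keep the setting of \ref{ext}, and let $\Theta$ be the character of $\pi$ on $H\sigma$. It is locally integrable, and locally constant at strongly regular elements \cite{HC,Cl}. For $\delta\in H\sigma$ semisimple, let $I$ be its connected centralizer in $H$. For $\xi\in\g i$ regular semisimple, let $\mu_\xi$ be an invariant measure on $I\xi$, and $\hat\mu_\xi$ the function on $\g i$ that represents $\int\psi(B(\eta,\cdot))\,d\mu_\xi(\eta)$.

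\begin{Proposition}\mbox{}

\noindent(i) $\Theta$ vanishes at all strongly regular elements which are not compact.

\noindent(ii) Let $\delta$ be a fixed compact semisimple element of $H\sigma$. On a fixed neighbourhood of $0$ in $\g i$, the function $Y\mapsto\Theta(\delta\exp Y)$ is a linear combination of the $\hat\mu_\xi$ with $\xi\in HX\cap\g i$.

\noindent(iii) On any fixed compact set of strongly regular elements,
$$\Theta(\delta)=\varepsilon_E\sum_{h\in H/T,\ h^{-1}\delta h\in T^+}(\vartheta\Phi)(h^{-1}\delta h).$$
\end{Proposition}

The rest of this section is the proof.

\subsection{} Let $\delta$ be strongly regular and not compact. The valuations of $\delta^d$ define a non-central split torus $A'$ of $H$, centralized by $\delta$, and a $\delta$-stable parabolic subgroup with Levi factor $M'=Z_H(A')$. By the twisted form of Casselman's theorem \cite[\S7]{Ro2}, $\Theta(\delta)$ is the value at $\delta$ of the twisted character of the corresponding Jacquet module.

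Suppose this value is non-zero. Then some irreducible subquotient of the Jacquet module is $\delta$-invariant. After conjugation, its supercuspidal support is $(M,\pi_M)$ with $M\subset M'$. So an element of $M'\delta$ stabilizes this pair. By proposition \ref{stalk}(v) for $M$, the stabilizer of the pair in $H^+$ is contained in $MT^+$; only the finitely many cosets of $M$ in its normalizer have to be examined. Thus an element of $T^+\cap H\sigma$ centralizes $A'\subset T$, and $A'\subset j(S)$. This contradicts the ellipticity of $S$, and proves (i).

\subsection{}\label{setup} From now on $\delta$ is fixed, compact and semisimple. Put $D(Y)=\Theta(\delta\exp Y)$ on a small open and closed invariant neighbourhood of $0$ in $\g i$, and $D=0$ outside it. Let $\hat D$ be the invariant distribution whose value on the characteristic function of a lattice coset is
$$\hat D(\eta+L)=\vol(L^*)^{-1}\int_{L^*}D(Y)\psi(-B(\eta,Y))\,dY .$$
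The set $HX\cap\g i=\{hX:h^{-1}\delta h\in T^+\}$ is a finite union of regular $I$-orbits. We represent them by elements $X_i=h_iX$, with $h_i$ fixed. For (ii) we must find constants $c_i$ and a fixed lattice $L$ such that $\hat D$ and $\sum c_i\mu_{X_i}$ agree on every coset of $L$.

Write $\g h=\g i\oplus\g i'$, with $\g i'=(\delta-1)\g h$. Choose a $\delta$-stable lattice $\Lambda=\Lambda_{\g i}\oplus\Lambda'$, and let $\|\cdot\|$ now be the norm with unit ball $\Lambda^*$. Let ${\mathcal N}$ be the nilpotent cone of $\g i$. Harish-Chandra's form of Howe's theorem, the finiteness of $\dim j_LJ(V,t,L)$ in \cite[\S14]{HC}, gives the following statement.

\smallskip
\noindent(H) \emph{There are a lattice $L_1\subset\g i$ and $\beta>0$ with this property. Put $\V=\{\eta\in\g i:\operatorname{dist}(\eta,{\mathcal N})\le\beta\|\eta\|\}$. For each scalar multiple $L$ of $L_1$ there is an $R$ such that an invariant distribution which vanishes on $\eta+L$ for $\|\eta\|\le R$ and for $\eta\notin\V$ vanishes on every coset of $L$.}
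\smallskip

We choose, in this order, a small $e\in F^\times$, a large power $C$ of $q$, and $c\in F^\times$ much smaller than $e$. All three are fixed. We may assume that $\|X_i\|\le C|t|^{-2}$, and that the points of $HX\cap\g i$ of larger norm lie in $\V$.

For $u$ a small power of $\varpi$ put $K(u)=\exp(u\Lambda)$, and put $K=\exp(c\Lambda)$. Define $u_0$ by $|u_0|^{-1}=C|t|^{-2}$. Under $\delta$ and $K$,
$$\pi=\pi^{K(u_0)}\oplus\bigoplus_{|u|<|u_0|}\pi_u,$$
where $\pi_u$ is the complement of $\pi^{K(u/\varpi)}$ in $\pi^{K(u)}$. The map $(k,Y)\mapsto k\delta\exp(Y)k^{-1}$ from $K\times c\Lambda_{\g i}$ to $\delta K$ is a submersion. Hence, as a distribution on $c\Lambda_{\g i}$, $D$ is the sum of the traces of $\delta\exp Y$ on these finite-dimensional spaces. We call \emph{frequencies} of a function on $c\Lambda_{\g i}$ the $\eta\in\g i$ such that $\psi(B(\eta,\cdot))$ occurs in its Fourier series. Those of the trace on $\pi^{K(u_0)}$ have norm at most $C|t|^{-2}$.

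\subsection{}\label{far}
\begin{Lemma} The frequencies of $\tr(\delta\exp Y\,|\,\pi_u)$ have norm $|u|^{-1}$ and lie in $\V$.
\end{Lemma}

\begin{proof} The group $\exp(e^{-1}u\Lambda)$ acts on $\pi_u$ through characters $\psi_\xi$, where $\|u\xi\|=1$ and $u\xi$ is defined modulo $e\Lambda^*$. As $c$ is much smaller than $e$, the group $K$ fixes each of these characters. So only those fixed by $\delta$ contribute to the trace.

For such a $\xi$, the element $u\xi$ is fixed by $\delta$ up to $O(|e|)$. By proposition \ref{stalk}(iv), it is within $|e|$ of an element conjugate to an element of norm $O(C^{-1})$. As $e\to0$ and $C\to\infty$, the limit points of such elements are nilpotent and lie in $\g i$. By compactness, for suitable $e$ and $C$, the set $\xi_{\g i}+eu^{-1}\Lambda_{\g i}^*$ consists of elements of $\V$ of norm $|u|^{-1}$.

Finally, let $Y\in c\Lambda_{\g i}$ and $Y'\in e^{-1}u\Lambda_{\g i}$. Then $\exp(Y+Y')\in\exp(Y)\exp(Y')K(u)$. So adding $Y'$ to $Y$ multiplies the contribution of $\xi$ by $\psi(B(\xi,Y'))$. Its frequencies therefore lie in the set above.
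\end{proof}

\subsection{}\label{near} Let $\g c_i$ be the centralizer of $X_i$ in $\g i$. It is a fixed Cartan subalgebra.

\begin{Lemma} There are fixed lattices $\g b_i\subset\g c_i$ such that the frequencies of $\tr(\delta\exp Y\,|\,\pi^{K(u_0)})$ lie in $\bigcup_iI(X_i+\g b_i)$.
\end{Lemma}

\begin{proof} Fix $e_1\in F^\times$ so small that $\exp(e_1t\Lambda)$ acts on $\pi^{K(u_0)}$ through characters $\psi_\xi$. Here $\|\xi\|\le C|t|^{-2}$, and $\xi$ is defined up to $O(t^{-1})$. Let $\pi_\xi$ be the eigenspaces. By proposition \ref{stalk}(iv), if $\pi_\xi\neq0$ then $\xi=hX+O(t^{-1})$. We may take $h$ bounded, because the map from $H/T\times\g t_{\rm reg}$ to the regular semisimple set is proper.

Put $D_\xi(Y)=\tr(\delta\exp Y\,|\,\pi_\xi)$ if $\delta\exp Y$ fixes $\psi_\xi$, and $D_\xi(Y)=0$ otherwise. The trace in the lemma is $\sum D_\xi$. Suppose that $D_\xi(Y)\ne0$. Since $\delta\exp Y-1$ has a bounded inverse on $\g i'$, the component of $\xi$ in $\g i'$ is $O(t^{-1})$. So $\delta$ moves the point $hT^+$ of the manifold $H^+/T^+$ by $O(t)$. As $\delta$ is semisimple, its fixed points form a submanifold, and $\delta-1$ is invertible on the normal bundle. There is thus a fixed point at distance $O(t)$:
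\begin{equation}\label{fixed}
\xi=X'+O(t^{-1}),\qquad X'=h'X\in\g i,\quad h'\text{ bounded}.
\end{equation}
It follows that $\pi_\xi\subset\pi(h')W(\LL)$, for fixed and small enough $\g a'$ and $\LL$. By proposition \ref{stalk}(ii), a group $U'=h'U(\g a,\LL)h'^{-1}$, with $\g a$ fixed, acts on $\pi_\xi$ by $\psi_{X'}$.

Next, $\exp Y$ moves $X'$ by $O(t^{-1})$. So $Y=h'(Z+tv)$, with $Z\in\g t$ and $v\in V$ bounded. Let $Y'\in\g i\cap h'(\g a_1+t\LL_1)$. The expansion described in \ref{calc} gives
$$\exp(Y+Y')=\exp(Y)\exp\bigl(Y'+h'(ta+t^2b)\bigr),\qquad a\in V,\ b\in\g t,$$
where $a$ and $b$ tend uniformly to $0$ as the lattices $\g a_1$ and $\LL_1$ shrink. For a fixed choice of these lattices, the last factor lies in $U'$ and acts on $\pi_\xi$ by $\psi(B(X',Y'))$. Hence
$$D_\xi(Y+Y')=D_\xi(Y)\,\psi(B(X',Y')).$$
Changing $Y'$ to $-Y'$ shows that this holds also where $D_\xi(Y)=0$.

Write $X'=gX_i$, with $g\in I$ bounded. The frequencies of $D_\xi$ then lie in $g(X_i+\g b_i+t^{-1}\LL_2)$, where $\g b_i$ and $\LL_2$ are fixed lattices in $\g c_i$ and in its orthogonal complement in $\g i$. Enlarge $\g b_i$ and apply lemma \ref{calc}(i) to the group $I$.
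\end{proof}

\subsection{} We prove (ii). Let $\pr$ be the orthogonal projection of $\g i$ on $\g c_i$. Define all the $\mu_Z$, for $Z\in\g c_i$ regular, by the same quotient measure. Let $L'\subset\g i$ be a fixed lattice and let $Z=X_i+O(1)$ lie in $\g c_i$. By the implicit function theorem, for $l\in L'$ the element $Z+l$ is conjugate, by an element $1+O(t^2)$, to an element $Z+\pr(l)+O(t^2)$ of $\g c_i$. The error term has derivative $O(t^2)$. So this map carries Haar measure on $Z+L'$ to Haar measure on $Z+\pr L'$. Weyl's integration formula then gives:

\smallskip
\noindent$(*)$ \emph{Near $X_i$, the function $Z'\mapsto\mu_{Z'}(Z+L')$ is a non-zero multiple of the characteristic function of $Z+\pr L'$.}
\smallskip

Near the orbit of $X_i$, the invariant distribution $\hat D$ has the form $\int\mu_Z\,d\nu_i(Z)$, for a distribution $\nu_i$ on $X_i+t^{-1}\g b_i$. Put $L_0=(c\Lambda_{\g i})^*$ and enlarge $\g b_i$ so that it contains $\pr L_0$. By lemmas \ref{far} and \ref{near}, if $\|\eta\|\le C|t|^{-2}$ then $\hat D(\eta+L_0)=0$ unless $\eta\in\bigcup_kI(X_k+\g b_k)$. The limits $h_kX_\infty$ are pairwise non-conjugate under $I$. So $(*)$ shows that, for every fixed lattice $\g b'\supset\g b_i$,
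$$\nu_i(X_i+\g b')=\nu_i(X_i+\g b_i).$$
Call this number $c_i$.

The points of $I(X_i+\g b_i)$ of norm at most $C|t|^{-2}$ lie in $\Omega(X_i+\g b_i)$, for a fixed compact set $\Omega\subset I$. Choose a fixed multiple $L$ of $L_1$ that contains $L_0$ and all the $\Omega\g b_i$. Consider a coset $\eta+L$.

Suppose that $\|\eta\|\le C|t|^{-2}$. If the coset misses $\bigcup I(X_k+\g b_k)$, then $\hat D$ and all the $\mu_{X_k}$ vanish on it. Otherwise it equals $g(X_i+g^{-1}L)$, for one $i$ and some $g\in\Omega$. Since $\g b'=\pr(g^{-1}L)$ contains $\g b_i$, property $(*)$ gives
$$\hat D(\eta+L)=\nu_i(X_i+\g b')\,\mu_{X_i}(\eta+L)=\sum_kc_k\,\mu_{X_k}(\eta+L).$$
If $\|\eta\|>C|t|^{-2}$ and $\eta\notin\V$, both sides vanish, by lemma \ref{far} and the choice of $C$. As $C|t|^{-2}\to\infty$, property (H) shows that the two sides agree for all $\eta$. So $D=\sum c_k\hat\mu_{X_k}$ on $L^*$.

\subsection{} We prove (iii). Both sides vanish at non-compact elements. So it suffices to work on a fixed neighbourhood of a fixed compact strongly regular $\delta$, and hence at the points $\delta\exp Y$. Now $I$ is a torus and ${\mathcal N}=\{0\}$. We may take $\beta<1$, and lemma \ref{far} then shows that the $\pi_u$ contribute nothing.

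The set $HX\cap\g i$ is the finite set of the $X_i$. By (\ref{fixed}), every $\xi$ that contributes is within $O(t^{-1})$ of one of them. Choose $\g a'$ and $\LL$ small and stable under $h_i^{-1}\delta h_i$. Then $\pi(h_i)W(\LL)$ is the sum of the $\pi_\xi$ with $\xi\in X_i+t^{-1}h_i(\g a'+\LL)^*$, and this includes every contributing $\xi$ near $X_i$. So, for $Y$ in a fixed small lattice,
$$\Theta(\delta\exp Y)=\sum_i\tr\bigl(h_i^{-1}\delta\exp(Y)h_i\,\big|\,W(\LL)\bigr).$$
The elements in this sum lie in $T^+$. Lemmas \ref{ext} and \ref{weil} give (iii).

\section{Base change of the packets.}\label{bc}

\subsection{Description of the base change.}\label{thm} For $j\in\J_F$, let $\pi_j$ be the representation of $G(F)$ attached by \ref{construction} to $\theta\circ j^{-1}$ and $\chi$. For $j\in\J_E$, let $\tl\pi_j$ be the representation of $G(E)$ attached to $\theta\circ\Nm\circ j^{-1}$ and $\chi\circ\Nm$. If $j\in\J_E^\sigma$, extend it to $G(E)\rtimes\Gamma$ by lemma \ref{ext}.

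\begin{Theorem} Let $G$ be a quasi-split connected reductive group over a finite extension $F$ of ${\mathbb Q}_p$, let $E/F$ be cyclic, and fix $S$, $\chi$ and $\kappa$ as in $\ref{data}$. There is an $R$ such that the following holds for every unitary character $\theta$ of $S$ with a $\kappa$-regular differential of norm at least $R$.

\noindent(i) The $\pi_j$ are irreducible, supercuspidal and pairwise inequivalent. The sum of their characters is stable.

\noindent(ii) The $\tl\pi_j$ are irreducible, tempered and pairwise inequivalent. They are supercuspidal if and only if $S_E$ is elliptic in $G_E$. The representation $\tl\pi_j$ is $\sigma$-invariant if and only if $j\in\J_E^\sigma$.

\noindent(iii) For every strongly regular $\delta\in G(E)\sigma$ and every norm $\gamma$ of $\delta$,
\begin{equation}\label{id}
\sum_{j\in\J_E^\sigma}\tr\tl\pi_j(\delta)=\sum_{j\in\J_F}\tr\pi_j(\gamma).
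\end{equation}
\end{Theorem}

Stability is the case $E=F$ of (iii). The rest of (i) and (ii) follows from proposition \ref{stalk}. We write $\tl\Theta(\delta)$ and $\Theta^{st}(\gamma)$ for the two sides of (\ref{id}), which we now prove.

\subsection{}\label{regular} Suppose first that $\delta$ and $\gamma$ stay in fixed compact sets of strongly regular elements. Let $I_0$ be the centralizer of $\delta$. Conjugation over $\bar F$ gives an $F$-embedding $\nu:I_0\to G$ with $\nu(\delta^d)=\gamma$.

By proposition \ref{char}(iii), $\tl\Theta(\delta)$ is a sum over all the admissible embeddings $j$ such that $\delta$ fixes $jX$. These are the admissible $F$-isomorphisms $S\to I_0$. In the same way, $\Theta^{st}(\gamma)$ is a sum over the embeddings $\nu\circ j$.

Fix $j$ and put $s=j^{-1}(\delta^d)=(\nu j)^{-1}(\gamma)\in S$. Let $\underline s\in\A$ be the function $\alpha\mapsto\alpha(s)$. The element $\delta$ acts $\sigma$-semilinearly on the rank one $\A\otimes E$-module $V$, and its $d$-th power is $\underline s$. Over $\bar F$ it therefore permutes cyclically the $d$ lines above each root, and
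$${\det}_\A(1-\delta)=1-\underline s .$$
So $\Phi(\delta)=\Phi(\gamma)$. By (\ref{theta}), the term of index $j$ equals $\varepsilon_F\theta(s)\Phi(\gamma)$ on both sides. This proves (\ref{id}) on fixed compact sets of strongly regular elements.

\subsection{}\label{fourier} Let $I$ be a connected reductive group with a form $B$. Fix a finite set of $F$-embeddings $j:S\to I$ onto maximal tori, representing a union of stable classes. Suppose that they respect $B$ up to a common scalar, and that the $jX_\infty$ are regular and pairwise non-conjugate. Let $\E(I)$ be the span of the $\hat\mu_{jX}$. We use two theorems of Waldspurger.

\smallskip
\noindent(W1) \cite[prop. VIII.1]{Wa1} \emph{Let $Y$ run over a small neighbourhood of a regular point of a Cartan subalgebra $\g c$. Let $\xi=t^{-2}\xi_0$, with $\xi_0$ near a given regular semisimple element and $t$ small. Then $\hat\mu_\xi(Y)=\sum_{\xi'\in I\xi\cap\g c}a_{\xi'}\psi(B(\xi',Y))$, where the $a_{\xi'}$ are non-zero and independent of $Y$.}

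\smallskip
\noindent(W2) \cite[\S1]{Wa2} \emph{Let $I^*$ be the quasi-split inner form of $I$, with the transported form. Given a regular semisimple stable class in $\g i^*$, let $\hat s^*$ and $\hat s$ be the sums of the $\hat\mu_\xi$ over the orbits in this class in $\g i^*$ and in $\g i$, with compatible measures. There is a constant $a\neq0$ such that $\hat s^*(Y^*)=a\,\hat s(Y)$ whenever $Y$ and $Y^*$ are regular and stably conjugate.}
\smallskip

We call the functions $\hat s^*$ \emph{stable sums}. By (W2) for $I=I^*$, they are stable.

\begin{Lemma} Every neighbourhood of $0$ in $\g i$ contains a fixed compact set $\Y$ of regular elements, avoiding any given proper analytic subset, with these two properties.

\noindent(i) An element of $\E(I)$ which vanishes on $\Y$ is zero.

\noindent(ii) If $I$ is quasi-split, an element of $\E(I)$ which takes equal values at stably conjugate points of $\Y$ is a combination of stable sums.
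\end{Lemma}

Here the analytic subset is understood to be invariant under conjugation.

\begin{proof} Take $\Y=\bigcup_jj(\Y_0)$, where $\Y_0$ is a small lattice coset around a small generic point of $\g s$. Let $D=\sum c_j\hat\mu_{jX}$. By (W1), the function $Y\mapsto D(jY)$ on $\Y_0$ is a sum of exponentials. Distinct exponents differ by amounts of order $|t|^{-2}$, so these exponentials are linearly independent. The coefficient of $\psi(B(jX,jY))$ is $a_jc_j$, where $a_j\ne0$ does not depend on $D$. This proves (i).

In (ii) we get $a_jc_j=a_{j'}c_{j'}$ whenever $j$ and $j'$ are stably conjugate. Applied to a stable sum, this gives $a_j=a_{j'}$. Hence $c_j=c_{j'}$.
\end{proof}

\subsection{} We finish the proof of (\ref{id}). Take a strongly regular $\delta_0$ with a norm, and let $I_0$ and $\nu$ be as in \ref{regular}. For strongly regular $\delta\in\delta_0I_0$, the element $\nu(\delta^d)$ is a norm of $\delta$. Up to conjugacy there are finitely many pairs $(\delta_0I_0,\nu)$. Indeed, there are finitely many classes of tori $\nu(I_0)$, the $d$-th powers have finite index in each, and finitely many classes have a given norm. So we fix one pair and prove that
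\begin{equation}\label{cartan}
\tl\Theta(\delta)=\Theta^{st}(\nu(\delta^d))\quad\text{for strongly regular }\delta\in\delta_0I_0 .
\end{equation}
Both sides vanish if $\delta$ is not compact, by proposition \ref{char}(i). Translation by a central element $z$ of $G(F)$ multiplies both sides by $\theta(z)^d$, and the compact elements of $\delta_0I_0$ form a compact set modulo such translations. It therefore suffices to prove (\ref{cartan}) on a \emph{fixed} neighbourhood of each compact $\delta_1\in\delta_0I_0$, singular or not.

Let $I$ be the connected centralizer of $\delta_1$, and put $\gamma_1=\nu(\delta_1^d)$. The conjugation that defines $\nu$ maps $I$ onto the connected centralizer of $\gamma_1$. It is an inner twist, because it is rational on the maximal torus $I_0$. By \cite[lemma 3.3]{Ko}, $\gamma_1$ has a stable conjugate $\gamma$ whose connected centralizer $I^*$ is quasi-split. If $Y\in\g i$ is small and generic, and $Y^*\in\g i^*$ is stably conjugate to $Y$, then $\gamma\exp(dY^*)$ is a norm of $\delta_1\exp Y$. Define $\E(I)$ and $\E(I^*)$ using all the admissible $F$-embeddings of $S$.

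By proposition \ref{char}(ii), $\Theta^{st}(\gamma\exp Y^*)$ agrees with an element $D^*$ of $\E(I^*)$ on a fixed invariant neighbourhood of $0$. By \ref{regular} for $E=F$ and lemma \ref{fourier}(ii), $D^*$ is a combination of stable sums. The form $B$ on $\g i\subset\g h$ is $d$ times the form transported from $\g i^*$. So (W2) shows that $Y\mapsto D^*(dY^*)$ belongs to $\E(I)$.

By proposition \ref{char}(ii) again, $\tl\Theta(\delta_1\exp Y)$ agrees with an element of $\E(I)$ on a fixed neighbourhood of $0$. By \ref{regular}, these two elements of $\E(I)$ agree on $\Y$. By lemma \ref{fourier}(i) they are equal. So, on a fixed neighbourhood of $0$,
$$\tl\Theta(\delta_1\exp Y)=D^*(dY^*).$$
The same argument, with $E=F$ and $\gamma_1$ in place of $\delta_1$, gives $\Theta^{st}(\gamma_1\exp d\nu Y)=D^*(dY^*)$ for $Y$ in a fixed neighbourhood of $0$ in $\g i_0$. This is (\ref{cartan}) near $\delta_1$, and the theorem is proved.

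\subsection{Density.}\label{density} Suppose that the centre of $G(F)$ is compact. Fix a lattice $\Lambda\subset\g g$ and put $K_n=\exp(\varpi^n\Lambda)$. For a set ${\mathcal P}$ of supercuspidal representations, put
$$m_n({\mathcal P})=\sum_{\pi\in{\mathcal P}}\deg(\pi)\dim\pi^{K_n},$$
where $\deg$ is the formal degree.

\begin{Corollary} Let ${\mathcal P}$ be the set of the $\pi_j$ to which theorem $\ref{thm}$ applies, for some $S$ and $\kappa$. Let ${\mathcal C}$ be the set of all irreducible supercuspidal representations. Then $m_n({\mathcal P})/m_n({\mathcal C})\to1$.
\end{Corollary}

\begin{proof} Put $t=\varpi^{[n/2]}$ and $K'=\exp(et\Lambda)$, with $e$ fixed and so small that $K'/K_n$ is abelian with characters $\psi_\xi$. By the Plancherel formula, the multiplicity of each $\psi_\xi$ has the same integral, $\vol(K')^{-1}$, over the tempered dual.

Call $\xi$ \emph{good} if $\xi=hX$, where $h$ lies in a given compact set, $X\in\g t$ is $\kappa$-regular of norm at least $\kappa|t|^{-2}$, and $T$ belongs to a fixed set of representatives of the maximal tori. For $\kappa$ small and the compact set large, the proportion of good $\xi$ is as close to $1$ as we wish. The good $\xi$ with $T$ elliptic form a proportion bounded away from $0$. Let $\pi$ be irreducible and contain a good $\psi_\xi$. It suffices to show, for $n$ large, that $\pi\in{\mathcal P}$ if $T$ is elliptic, and that $\pi\notin{\mathcal C}$ otherwise. For $\g a'$ and $\LL$ small, the space $W(\LL)={\mathcal M}\otimes\SS^\LL$ of (\ref{mult}) is non-zero in $\pi$.

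If $T$ is elliptic, take $\LL$ stable under $T$. Then $T$ acts on $W(\LL)$ as the tensor product of $\omega$ and a representation on ${\mathcal M}$. Let $\theta$ be a character occurring in ${\mathcal M}$. Its differential is $X+O(t^{-1})$, and $\pi$ contains the corresponding $\lambda$. So $\pi\in{\mathcal P}$.

If $T$ is not elliptic, use the notation of \ref{induced}. Choose lattices $\LL_-\subset\g n^-$ and $\LL_+\subset\g n$, dual to each other, and an isotropic $\LL_M\subset V_M$. The group $\exp(t\LL_-)\,U(t\g a',\LL_M)\exp(t\LL_+)$ has a character equal to $\psi_X$ on the middle factor and trivial on the other two. Let ${\bf e}$ be the corresponding projector. For $\LL$ small, its image is ${\mathcal M}\otimes{\bf 1}_{\LL_-}\otimes\SS_M^{\LL_M}$.

Fix a central element $a$ of $M$ that strongly contracts $\g n$. Then $\pi(a)$ maps this image onto the analogous space for $a\LL_-$. The projector ${\bf e}$ maps that space back bijectively, since ${\bf 1}_{\LL_-}$ and ${\bf 1}_{a\LL_-}$ are not orthogonal. By the Iwahori decomposition, ${\bf e}\pi(a^k){\bf e}=({\bf e}\pi(a){\bf e})^k\ne0$ for all $k\geq0$. So $\pi$ is not supercuspidal.
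\end{proof}

\subsection{Unitary groups.}\label{unitary} Let $E/F$ be any quadratic extension and $G$ the quasi-split unitary group in $n$ variables, so that $G(E)=GL(n,E)$. Let $\mu$ be a character of $E^\times$ extending $\omega_{E/F}$. An elliptic torus has the form $S=\prod_{i=1}^rK_i^1$. Here $K_i=F_i\otimes_FE$ is a field of degree $n_i$ over $E$, and $K_i^1$ is the kernel of the norm to $F_i$.

Write $\theta=\bigotimes\theta_i$ and put $\tl\theta_i(x)=\theta_i(x/\bar x)$ for $x\in K_i^\times$. For $i<k$, the roots joining $K_i$ and $K_k$ give the factor $K_i\otimes_EK_k$ of $\A$, in which $s\in S$ has image $s_i\otimes s_k^{-1}$. On this factor take for $\chi$ the composite of the norm to $E$ with $\mu$. Choose $\chi$ freely on the other factors. Let $\tau_i=\pi(K_i^\times,\tl\theta_i)$ be the resulting supercuspidal representation of $GL(n_i,E)$.

\begin{Corollary} Under the hypothesis of theorem $\ref{thm}$, the stable base change of the packet $\{\pi_j\}_{j\in\J_F}$ is the irreducible representation $\tl\pi$ parabolically induced from
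$$\bigotimes_{i=1}^r\ \tau_i\cdot\mu^{m_i}\circ\det,\qquad m_i=\sum_{k>i}n_k-\sum_{k<i}n_k .$$
Its labile base change is $\tl\pi\cdot\mu\circ\det$.
\end{Corollary}

\begin{proof} The set $\J_E$ has one element, so (\ref{id}) is the identity that defines stable base change \cite{Ro1,Mok}. The labile one is its twist by $\mu\circ\det$. We have $M=\prod GL(n_i,E)$, and the character $\zeta$ of \ref{construction} is
$$\zeta(s)=\prod_{i<k}\mu(N_{K_i/E}s_i)^{n_k}\,\mu(N_{K_k/E}s_k)^{-n_i}.\qedhere$$
\end{proof}

For $n=2$, the cases $r=1$ and $r=2$ are those of the singleton packets and the endoscopic packets studied in \cite{Bl2} for $p$ odd, where the types are normalized differently.

\section{Characters of Weil representations of unitary groups.}\label{traces}

The first lemma below is known in substance (see \cite{Ho2,Ku,Ma}). We give a proof because we need its normalization, for every $p$. Over finite fields, Weil representations are compared under Shintani lifting in \cite{HW}.

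\subsection{}\label{weil} Let $\A$ be an algebra with involution as in \ref{chi}, with a $\chi$-datum $\chi$. Let $V$ be a free skew-hermitian $\A$-module of rank $m$. It is symplectic over $F$ by the trace. Let $\det V$ be its Gram determinant, and define $\Phi$ on $U(V)$ as in \ref{ext}.

\begin{Lemma} There is a unique pair formed by a smooth representation $\omega$ of $U(V)$ on $\SS$ and a constant $\varepsilon(V)$ with the following two properties. First, $\omega(u)\rho(v)\omega(u)^{-1}=\rho(uv)$. Second, for $1-u$ invertible and $\LL$ small enough, locally uniformly in $u$,
$$\tr\bigl(\omega(u){\bf e}_\LL\bigr)=\varepsilon(V)\Phi(u),$$
where ${\bf e}_\LL$ is the projector on $\SS^\LL$. Moreover $\varepsilon(V)$ is a sign, and $\varepsilon(V)=c_0^m\chi(\det V)$ with $c_0$ depending only on $\A$, $\chi$ and $\psi$.
\end{Lemma}

\begin{proof} Two solutions differ by a character which is constant on a dense set. This gives uniqueness.

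Put $c(u)=(1+u)(1-u)^{-1}$. With the self-dual measure, the operator
$$Q(u)=|{\det}_F(1-u)|^{-1/2}\int_V\psi\bigl(\tfrac14\langle v,c(u)v\rangle\bigr)\rho(v)\,dv$$
is unitary and conjugates $\rho(v)$ to $\rho(uv)$. For $\LL$ small, $\tr(Q(u){\bf e}_\LL)=|\det_F(1-u)|^{-1/2}$. Comparing the coefficients of $\rho(0)$, we find that $Q(u)Q(u')$ is $Q(uu')$ times the Weil index of $\frac14\langle v,(c(u)+c(u'))v\rangle$.

This quadratic form is the trace of a hermitian form over $\A$. Diagonalizing, we see that its index is the $m$-th power of a constant times the value of $\chi$ on the discriminant. Now
$$c(u)+c(u')=2(1-u)^{-1}(1-uu')(1-u')^{-1}.$$
So the index equals
$$\varepsilon\,\chi\left(\frac{\det_\A(1-uu')}{\det_\A(1-u)\det_\A(1-u')}\right),\qquad\varepsilon=c_0^m\chi(\det V).$$
Hence $\omega(u)=\varepsilon^{-1}\chi(\det_\A(1-u))Q(u)$ is multiplicative on generic pairs, and extends to a representation. Finally, $\omega(u^{-1})=\omega(u)^*$, $Q(u^{-1})=Q(u)^*$ and $\Phi(u^{-1})=\overline{\Phi(u)}$. So $\varepsilon$ is real, and $\varepsilon=\pm1$.
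\end{proof}

Two consequences were used above. On a split factor $k\times k$ of $\A$ we have $\chi=(\chi_1,\chi_1^{-1})$ and $\chi(1-a,1-a^{-1})=\chi_1(-a)$. The natural action in the Schr\"odinger model has positive trace, so $\omega$ is its twist by $\chi_1$. This is the formula with $\zeta$ in \ref{induced}. Next, $\det_\A=\Nm$ on $\A\otimes E$. By uniqueness, the representation $\omega$ of \ref{ext} restricts on $T$ to the one defined by $\chi\circ\Nm$.

\subsection{} For $j\in\J_E$, let $V_j$ be the $\A$-module $V$ of \ref{ext}.

\begin{Lemma} The sign $\varepsilon_E=\varepsilon(V_j)$ does not depend on $j$, and $(\varepsilon_E\varepsilon_F)^d=1$.
\end{Lemma}

\begin{proof} Let $V_1$ correspond to the inclusion of $S$. The restriction of $B$ to $V_j$ is the trace of a hermitian form of rank one over $\A\otimes E$. It is $a_j$ times that of $V_1$, for some $a_j\in(\A^0\otimes E)^\times$. Since $\langle v,w\rangle=B([X_0,v],w)$, the same holds for the skew-hermitian forms. So $\varepsilon(V_j)=\chi(\Nm a_j)\varepsilon(V_1)$.

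The Weil indices of $B$ on $V_j$ and on $V_1$ also differ by the factor $\chi(\Nm a_j)$. But they are equal, because the orthogonal complements of $V_j$ and $V_1$ in $\g h$ are isometric. This proves the first assertion.

The module $V_1$ is the tensor product of its analogue over $F$ with the trace form of $E/F$. Hence $\varepsilon_E=\varepsilon_F^d\,\chi(\operatorname{disc}E/F)$. If $d$ is odd, the discriminant is a square and $\varepsilon_E=\varepsilon_F$. If $d$ is even, there is nothing to prove.
\end{proof}

\begin{thebibliography}{DHV}
\bibitem[Ad]{Ad} J. Adler, \emph{Refined anisotropic $K$-types and supercuspidal representations}, Pacific J. Math. 185 (1998).
\bibitem[AL]{AL} J. Adler, J. Lansky, \emph{Depth-zero base change for unramified $U(2,1)$}, arXiv:math/0601695; \emph{Depth-zero base change for ramified $U(2,1)$}, arXiv:0807.1528.
\bibitem[AS]{AS} J. Adler, L. Spice, \emph{Supercuspidal characters of reductive $p$-adic groups}, Amer. J. Math. 131 (2009).
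\bibitem[AC]{AC} J. Arthur, L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.
\bibitem[Bl1]{Bl1} L. Blasco, \emph{Types, paquets et changement de base : l'exemple de $U(2,1)(F_0)$. I}, Canad. J. Math. 60 (2008).
\bibitem[Bl2]{Bl2} L. Blasco, \emph{Changements de base explicites des repr\'esentations supercuspidales de $U(1,1)(F_0)$}, arXiv:0909.3476.
\bibitem[BT]{BT} C. Blondel, G. K.-F. Tam, \emph{Base change for ramified unitary groups: the strongly ramified case}, arXiv:2001.01316.
\bibitem[Bo1]{Bo1} A. Bouaziz, \emph{Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Anal. 70 (1987).
\bibitem[Bo2]{Bo2} A. Bouaziz, \emph{Rel\`evement des caract\`eres d'un groupe endoscopique pour le changement de base ${\mathbb C}/{\mathbb R}$}, Ast\'erisque 171--172 (1989).
\bibitem[BH]{BH} C. Bushnell, G. Henniart, \emph{Local tame lifting for $GL(N)$. I}, Publ. Math. IH\'ES 83 (1996).
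\bibitem[Ca]{Ca} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
\bibitem[Cl]{Cl} L. Clozel, \emph{Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. 39 (1987).
\bibitem[CF]{CF} S. Cotner, T. Feng, \emph{Local Langlands functoriality for Yu's supercuspidals I, II}, arXiv:2609.16381, arXiv:2609.16387.
\bibitem[Du]{Du} M. Duflo, \emph{Construction de repr\'esentations unitaires d'un groupe de Lie}, in Harmonic analysis and group representations, Liguori, 1982.
\bibitem[DHV]{DHV} M. Duflo, G. Heckman, M. Vergne, \emph{Projection d'orbites, formule de Kirillov et formule de Blattner}, M\'em. Soc. Math. France 15 (1984).
\bibitem[FK]{FK} J. Fintzen, T. Kaletha, \emph{Supercuspidal representations and types via double covers and the Fourier--Weil representation}, arXiv:2611.31396.
\bibitem[Ge]{Ge} P. G\'erardin, \emph{Construction de s\'eries discr\`etes $p$-adiques}, Lecture Notes in Math. 462, 1975.
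\bibitem[HC]{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. Sally, Univ. Lecture Series 16, AMS, 1999.
\bibitem[HW]{HW} G. Henniart, C.-H. Wang, \emph{Weil representations over finite fields and Shintani lift}, J. Algebra 388 (2013).
\bibitem[Ho1]{Ho1} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. 73 (1977).
\bibitem[Ho2]{Ho2} R. Howe, \emph{On the character of Weil's representation}, Trans. AMS 177 (1973).
\bibitem[Ka]{Ka} T. Kaletha, \emph{Regular supercuspidal representations}, J. AMS 32 (2019).
\bibitem[Ko]{Ko} R. Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. 49 (1982).
\bibitem[Ku]{Ku} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994).
\bibitem[LS]{LS} R. Langlands, D. Shelstad, \emph{On the definition of transfer factors}, Math. Ann. 278 (1987).
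\bibitem[Ma]{Ma} K. Maktouf, \emph{Le caract\`ere de la repr\'esentation m\'etaplectique et la formule du caract\`ere pour certaines repr\'esentations d'un groupe de Lie presque alg\'ebrique sur un corps $p$-adique}, J. Funct. Anal. 164 (1999).
\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. AMS 235 (2015).
\bibitem[NV]{NV} P. Nelson, A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).
\bibitem[Oi1]{Oi1} M. Oi, \emph{Twisted character formula for toral supercuspidal representations}, arXiv:2512.20525.
\bibitem[Oi2]{Oi2} M. Oi, \emph{Twisted endoscopic character relation for toral supercuspidal $L$-packets of classical groups}, arXiv:2603.15113.
\bibitem[Ro1]{Ro1} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Studies 123, 1990.
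\bibitem[Ro2]{Ro2} J. Rogawski, \emph{Trace Paley--Wiener theorem in the twisted case}, Trans. AMS 309 (1988).
\bibitem[Ta]{Ta} K.-F. Tam, \emph{Endoscopic classification of very cuspidal representations of quasi-split unitary groups}, arXiv:1510.03963.
\bibitem[Wa1]{Wa1} J.-L. Waldspurger, \emph{Une formule des traces locale pour les alg\`ebres de Lie $p$-adiques}, J. reine angew. Math. 465 (1995).
\bibitem[Wa2]{Wa2} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997).
\end{thebibliography}

\end{document}
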